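\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\one}{\mathbf{1}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Sharp thresholds for Wilks' theorems in the $\beta$-model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how sparse and how heterogeneous a network can be before the chi-square approximation to the likelihood ratio statistic in the $\beta$-model breaks down. Consider all models on $n$ nodes whose edge variances are at least $1/B_n$, and let the number $r$ of tested parameters be arbitrary. Under the specified null $\beta_i=\beta_i^0$, $i\le r$, the approximation is uniformly valid if and only if $B_n=o(r^{1/2}+n^{1/2}r^{-1/4})$. Under the homogeneous null $\beta_1=\cdots=\beta_r$, it is uniformly valid if and only if $B_n=o(n/r^{1/2})$. For $r<(\log n)^2$ the second statement assumes that $B_n$ is at most a small multiple of $n/\log n$, the order at which the maximum likelihood estimator ceases to exist. The two thresholds differ because of an incidental parameter bias, which makes the statistic noncentral chi-square under the specified null. For the Bradley--Terry model, we prove Wilks' theorem for every $r$ when $B_n=o(n/(\log n)^2)$. This includes the fixed dimensional specified null, for which the theorem had been reported to fail.

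\medskip\noindent
\textbf{Key words}: $\beta$-model; Bradley--Terry model; Incidental parameters; Likelihood ratio statistic; Phase transition; Wilks' theorem.
\end{abstract}

\section{Introduction}

In the $\beta$-model \cite{CDS}, the edge indicators $a_{ij}$, $1\le i<j\le n$, of an undirected graph are independent, with
\begin{equation}\label{model}
p_{ij}=\P(a_{ij}=1)=\mu(\beta_i+\beta_j),\qquad \mu(x)=\frac{e^x}{1+e^x}.
\end{equation}
There is one parameter for each node, so the classical theorem of Wilks \cite{Wilks} does not apply. Yan, Li, Xu, Yang and Zhu \cite{Y22,Y23} showed that its conclusion nevertheless holds for the specified null $\beta_i=\beta_i^0$, $i=1,\ldots,r$, and for the homogeneous null $\beta_1=\cdots=\beta_r$. Their conditions involve
\begin{equation}\label{bc}
b_n=\max_{i\ne j}\frac1{p_{ij}(1-p_{ij})},\qquad c_n=\min_{i\ne j}\frac1{p_{ij}(1-p_{ij})}.
\end{equation}
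For growing $r$, they assume $b_n^5/c_n^2=o(r^{1/2}/(\log n)^2)$ under the specified null and $b_n^{15}/c_n^9=o(r^{1/2}/(\log n)^3)$ under the homogeneous null. For fixed $r$, they assume $b_n^3/c_n=o(n^{1/6}/\log n)$. These conditions exclude all networks of density below $n^{-1/6}$, and they leave a gap for slowly growing $r$. Whether they can be relaxed is asked in \cite{Y22}. We find the exact thresholds. The results are as follows.

\begin{itemize}
\item Under the specified null, the weakest condition on $b_n$ that guarantees Wilks' theorem is $b_n=o(r^{1/2}+n^{1/2}r^{-1/4})$. This holds for every sequence $1\le r\le n$.

\item Under the homogeneous null, the weakest condition is $b_n=o(n/r^{1/2})$. When $r<(\log n)^2$, we also assume that $b_n$ is at most a small multiple of $n/\log n$. In sparse graphs with $b_n\asymp c_n$, this threshold applies to both nulls.

\item Under the specified null, the statistic is approximately noncentral chi-square in a range that includes $b_n=o(n^{1/2})$. The noncentrality is explicit. It gives a necessary and sufficient condition for each individual parameter sequence in that range.

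\item In the Bradley--Terry model \cite{BT}, Wilks' theorem holds under both nulls and for every $r$ if $b_n=o(n/(\log n)^2)$. This corrects the assertion in \cite{Y22,Y23} that it fails for the specified null with fixed $r$.
\end{itemize}

The proofs use two devices. The first is a bound on the second order error of the restricted maximum likelihood estimator (MLE) that contains neither a logarithm nor the ratio $b_n/c_n$. The second is a two-sided variational bound on the likelihood ratio itself. It avoids subtracting two separate expansions whose errors can be much larger than their difference.

\subsection{Related work}

The closest work is \cite{Y22} and its revision \cite{Y23}, which has the same conditions for the $\beta$-model. Nandy and Bhattacharya \cite{NB} treat the simple null in the hypergraph $\beta$-model with bounded parameters, and they also study power. Consistency and asymptotic normality of the MLE are proved in \cite{CDS,YX}, and for a regularized MLE in sparse graphs in \cite{Shao}. For the Bradley--Terry model, see \cite{SY,GSZ}.

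Han, Luo and Xu \cite{HLX} consider the Bradley--Terry model with bounded merits on general comparison graphs. They split the error of the MLE into a linear term, governed by effective resistance, and a remainder of order $(\log n)^2$ divided by the spectral gap. Lemma \ref{lem:mle} below is a decomposition of the same kind. Lemma \ref{lem:green} develops the bounds on the inverse information matrix in \cite{SY,YX,HLW}.

Phase transitions for Wilks' theorem are known in other models; see \cite{He} for multivariate tests and \cite{SCC,CPZ} for logistic regression with random design. Our two obstructions are also of familiar types. One is a Bartlett term, as in sparse multinomials \cite{Morris}. The other is the incidental parameter bias of Neyman and Scott \cite{NS}, which is known to affect common parameters in panel and network models \cite{FW,Graham}. Here it affects tests on the node parameters themselves.

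Sections \ref{sec:beta} and \ref{sec:bt} state the results for the two models, and Section \ref{sec:disc} discusses what remains open. All proofs are in Section \ref{sec:app}.

\section{Wilks' theorems for the $\beta$-model}\label{sec:beta}

Let $d_i=\sum_{j\ne i}a_{ij}$ be the degree of node $i$. The log-likelihood is
\[
\ell(\bs\beta)=\sum_{i=1}^n\beta_id_i-\sum_{i<j}\log(1+e^{\beta_i+\beta_j}).
\]
The Fisher information matrix $V$ has entries $v_{ij}=p_{ij}(1-p_{ij})$ for $i\ne j$, and $v_{ii}=\sum_{j\ne i}v_{ij}$. For a null space $\Theta_0$ of codimension $k$ and a true parameter $\bs\beta\in\Theta_0$, put
\[
\Lambda=2\Big\{\sup_{\R^n}\ell-\sup_{\Theta_0}\ell\Big\},\qquad
D_n(\bs\beta)=\sup_x\big|\P(\Lambda\le x)-\P(\chi^2_k\le x)\big|.
\]
Under the specified null, $1\le r\le n$ and $k=r$. Under the homogeneous null, $2\le r\le n$ and $k=r-1$. Both $r$ and $\bs\beta$ may depend on $n$ in any way. For fixed $r$, the statement $D_n\to0$ is the classical Wilks theorem. For $r\to\infty$, it is equivalent to $(\Lambda-r)/(2r)^{1/2}\stackrel{L}{\to}N(0,1)$.

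\begin{theorem}\label{thm:suff}
There is an absolute constant $\delta_0>0$ with the following property. Suppose that
\begin{equation}\label{exist}
b_n\le \delta_0\,n/\log n.
\end{equation}
Then the MLE $\widehat{\bs\beta}$ and the restricted MLE $\widehat{\bs\beta}^0$ exist with probability $1-O(n^{-1})$, and the following hold.
\begin{itemize}
\item[(a)] Under the specified null, $D_n(\bs\beta)\to0$ if
\[
\lambda_n^*:=\min\Big\{b_n,\ \frac{r\,b_n^2}{n\,c_n}\Big\}=o(r^{1/2}).
\]
\item[(b)] Under the homogeneous null, $D_n(\bs\beta)\to0$ if $b_n=o(n/r^{1/2})$.
\end{itemize}
\end{theorem}

Each condition of \cite{Y22,Y23} quoted above implies the corresponding condition here. Assumption \eqref{exist} has the right order for the existence of the MLE. Indeed, if all $p_{ij}$ equal $(1-\epsilon)\log n/n$, then with probability tending to one some node is isolated and $\widehat{\bs\beta}$ does not exist.

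\begin{corollary}
Under either null, $D_n(\bs\beta)\to0$ in each of the following cases:
\begin{itemize}
\item[(i)] $b_n=o(n^{1/3})$, whatever $r$ is;
\item[(ii)] $b_n\asymp c_n$ and $b_n=o\{n/(r^{1/2}+\log n)\}$.
\end{itemize}
\end{corollary}

The next theorem shows that the conditions cannot be weakened. For a sequence $B_n\ge4$, let $D_n^*$ be the supremum of $D_n(\bs\beta)$ over all $\bs\beta$ that satisfy the null and have $b_n\le B_n$. For the specified null, the supremum also runs over the specified values.

\begin{theorem}\label{thm:sharp}
\begin{itemize}
\item[(a)] Under the specified null, $D_n^*\to0$ if and only if
\[
B_n=o\big(r^{1/2}+n^{1/2}r^{-1/4}\big).
\]
\item[(b)] Under the homogeneous null, $D_n^*\to0$ only if $B_n=o(n/r^{1/2})$. This condition is also sufficient if $r\ge(\log n)^2$ or $B_n\le\delta_0n/\log n$.
\item[(c)] Suppose that all $p_{ij}$ equal $p\le1/2$ and that \eqref{exist} holds. Under either null, $D_n(\bs\beta)\to0$ if and only if $np/r^{1/2}\to\infty$.
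\end{itemize}
\end{theorem}

The threshold in (a) is not monotone in $r$. It has order $n^{1/2}$ for fixed $r$ and for $r\asymp n$, and it falls to $n^{1/3}$ at $r\asymp n^{2/3}$. For $r=o(n)$ it is lower than the threshold in (b), although the earlier conditions suggested the opposite order.

The reason is a bias in the fitted scores of the tested nodes. Let $V_{22}$ be the bottom right $(n-r)\times(n-r)$ block of $V$, and let $\Sigma$ be $V_{22}^{-1}$ padded with zeros to size $n\times n$. Define
\begin{equation}\label{lambda}
\lambda_n=\mathbf x^\top(V^{-1}-\Sigma)\mathbf x,\qquad
x_i=\frac12\sum_{j\ne i}v_{ij}(1-2p_{ij})(\Sigma_{ii}+2\Sigma_{ij}+\Sigma_{jj}).
\end{equation}
We write $\chi^2_k(\lambda)$ for a noncentral chi-square variable with mean $k+\lambda$.

\begin{theorem}\label{thm:noncentral}
Under the specified null, assume \eqref{exist} and $\lambda_n^*=o(n/b_n)$. (Both hold for large $n$ if $b_n=o(n^{1/2})$.) Then $\lambda_n=O(\lambda_n^*)$ and
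\[
\sup_x\big|\P(\Lambda\le x)-\P\{\chi_r^2(\lambda_n)\le x\}\big|\to0.
\]
In particular, $D_n(\bs\beta)\to0$ if and only if $\lambda_n=o(r^{1/2})$.
\end{theorem}

For an example, let node $1$ be joined to each other node with probability $1/2$, and let the other nodes have expected degree about $m$. Fitting their $n-1$ parameters biases the score of node $1$ by order $n/m$, while its standard deviation has order $n^{1/2}$. The test of the single parameter $\beta_1$ therefore fails when $m\asymp n^{1/2}$. Under the homogeneous null, all tested nodes receive the same bias, and it cancels.

\section{Wilks' theorems for the Bradley--Terry model}\label{sec:bt}

Suppose that subjects $i$ and $j$ are compared $n_{ij}$ times, where $1\le n_{ij}\le K$ and $K$ is fixed. The comparisons are independent, and $i$ beats $j$ with probability $p_{ij}=\mu(\beta_i-\beta_j)$. We set $\beta_1=0$ and define $b_n$, $\Lambda$ and $D_n$ as before, using this likelihood.

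\begin{theorem}\label{thm:bt}
Suppose that $b_n=o(n/(\log n)^2)$. Then both MLEs exist with probability tending to one, and $D_n(\bs\beta)\to0$ in each of the following cases:
\begin{itemize}
\item[(a)] the specified null $\beta_i=\beta_i^0$, $i=2,\ldots,r$, where $2\le r\le n$ and $k=r-1$;
\item[(b)] the homogeneous null $\beta_2=\cdots=\beta_r$, where $3\le r\le n$ and $k=r-2$.
\end{itemize}
\end{theorem}

In \cite{Y22,Y23}, the condition for growing $r$ is $b_n^7/c_n^4=o(r^{1/2}/(\log n)^2)$. Our condition does not involve $r$, and it is within a factor $(\log n)^2$ of the limit for the existence of the MLE. If one subject has merit $\log n$ below all the others, then $b_n\asymp n$, and that subject loses every comparison with probability bounded away from zero.

Part (a) with fixed $r$ contradicts the assertion in \cite{Y22,Y23} that the limit in this case is not chi-square. That assertion is supported there by simulations and by a term of order $n^{-1/2}$ in $\widehat\beta_i-\widehat\beta_i^0$, $i>r$. However, this term is the same for all $i>r$, so it cancels from the fitted probabilities of comparisons among those subjects. There is also a direct check. With $\beta_1=0$, the specified null $\beta_2=\beta_3=0$ says that three subjects have equal merits. Since $\Lambda$ does not depend on the reference subject, the limit is $\chi^2_2$ already by Theorem 4 of \cite{Y22}.

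\section{Discussion}\label{sec:disc}

Theorem \ref{thm:sharp} settles the dependence on $b_n$ for the specified null with every $r$, and for the homogeneous null with $r\ge(\log n)^2$. This contains the whole range of $r$ in Theorem 1 of \cite{Y22}.

Three questions are not settled here. First, for the homogeneous null with $r<(\log n)^2$, we do not treat $\delta_0n/\log n<b_n=o(n/r^{1/2})$. The MLE need not exist in that range, although $\Lambda$ is still defined. Second, Theorem \ref{thm:suff}(a) is shown to be sharp for bounded $c_n$ and for $c_n\asymp b_n$, but we make no such claim for intermediate $c_n$. Third, we do not know whether the factor $(\log n)^2$ in Theorem \ref{thm:bt} can be removed.

\section{Appendix}\label{sec:app}

We treat the two models together. Put $s=1$ for the $\beta$-model and $s=-1$ for the Bradley--Terry model. An \emph{edge} $e$ is one Bernoulli observation $a_e$, with ends $i<j$. In the Bradley--Terry model, each pair carries $n_{ij}$ edges.

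Vectors in $\R^n$ are written in bold. For $\mathbf w\in\R^n$, the edge function $w=X\mathbf w$ is given by $w_e=w_i+sw_j$. Let
\[
p_e=\mu(\beta_e),\quad v_e=p_e(1-p_e),\quad \kappa_e=1-2p_e,\quad \bar a_e=a_e-p_e,\quad \xi_e=\bar a_e/v_e.
\]
Let $v_{ij}$ be the sum of $v_e$ over the edges joining $i$ and $j$, and let $v_{ii}=\sum_{j\ne i}v_{ij}$. The information matrix $V=X^\top\mathrm{diag}(v)X$ has diagonal entries $v_{ii}$ and off-diagonal entries $sv_{ij}$. Products of edge functions are pointwise, and
\[
\la f,g\ra=\sum_ev_ef_eg_e,\qquad \|f\|^2=\la f,f\ra,\qquad (Tf)_i=\sum_{e\ni i}v_e|f_e|.
\]
Absolute values of vectors and matrices, and the relation $\le$, are entrywise. The semidefinite order is written $\preceq$. Constants $C,c>0$ depend at most on $K$. We pass to subsequences whenever convenient.

In the Bradley--Terry model we drop the constraint $\beta_1=0$, which does not change $\Lambda$. After relabelling, its homogeneous null is a specified null on $r-1$ subjects. Thus $\Theta_0=\bs\beta+\N$, and there are three cases:
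\begin{itemize}
\item[(S)] $s=1$ and $\N=\{\mathbf w:w_1=\cdots=w_r=0\}$;
\item[(H)] $s=1$, $\N=\{\mathbf w:w_1=\cdots=w_r\}$ and $\bs\beta\in\N$;
\item[(B)] $s=-1$ and $\N=\{\mathbf w:w_1=\cdots=w_r\}$.
\end{itemize}
The full space is case (S) with $r=0$, or case (B) with $r=1$.

Let $P$ and $P^0$ be the orthogonal projections, for $\la\cdot,\cdot\ra$, onto $X\R^n$ and $X\N$. Then $Q=P-P^0$ is a projection of rank $k$. Each $A\in\{P,P^0,Q\}$ has a symmetric kernel, defined by $(Af)_e=\sum_{e'}v_{e'}A_{ee'}f_{e'}$, and
\begin{equation}\label{kernel}
\sum_{e'}v_{e'}A_{ee'}^2=A_{ee}\le P_{ee},\qquad A_{ee'}^2\le A_{ee}A_{e'e'},\qquad \sum_ev_eA_{ee}=\mathrm{rank}\,A.
\end{equation}
Finally, put
\[
m=\frac{n-1-s}{b_n},\qquad S=\sum_{i=1}^n\frac1{v_{ii}},\qquad \varepsilon=\min\{k/m,\,S\}.
\]
We assume $n\ge3$ and $m\ge1$. Note that $v_{ii}\ge cm$.

\subsection{The inverse of the information matrix}

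Let $\omega_{ij}=v_{ij}-1/b_n\ge0$ for $i\ne j$, and let $\omega_{ii}=0$. Let $\Delta$ be diagonal with entries $\Delta_i=m+\sum_j\omega_{ij}\asymp v_{ii}$. Put
\[
M=\Delta+s\omega,\qquad G=(\Delta-\omega)^{-1}=\sum_{t\ge0}(\Delta^{-1}\omega)^t\Delta^{-1}.
\]
Then $V=M+s\one\one^\top/b_n$ and $mI\preceq M\preceq2\Delta$. The matrix $G$ is symmetric and nonnegative, and $G\one=\one/m$.

Let $W=V$ if $s=1$, and $W=M=G^{-1}$ if $s=-1$. Put $R=W^{-1}$, and let $R^0\mathbf x$ be the unique $\mathbf w\in\N$ with $W\mathbf w-\mathbf x\perp\N$. Then
\[
Pf=XRX^\top(vf),\qquad P^0f=XR^0X^\top(vf).
\]
For $s=-1$, this holds because $\one\in\N$ and $X^\top(vf)\perp\one$. The solution $\mathbf w$ is then orthogonal to $\one$, so that $M\mathbf w=V\mathbf w$.

In case (H), let $J$ be the matrix that replaces the first $r$ coordinates by their average. It commutes with $V$, so $R^0=JR=RJ$. Consequently,
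\begin{equation}\label{sym}
Qf=0\quad\text{in case (H), if $f$ is invariant under permutations of }1,\ldots,r.
\end{equation}

\begin{lemma}\label{lem:green}
\begin{itemize}
\item[(a)] We have $R^0VR^0\preceq R^0\preceq R$ and $R_{ii}\le C/v_{ii}$. Hence $P_{ee}\le C(v_{ii}^{-1}+v_{jj}^{-1})\le C/m$ for an edge $e$ with ends $i,j$.
\item[(b)] There is a nonrandom matrix $\Omega\ge0$, with row sums at most $C$, such that $|R|+|R^0|\le\Omega G$.
\item[(c)] If $\mathbf g\ge0$ and $|f_e|\le g_i+g_j$ for every edge $e$ with ends $i,j$, then $\|GTf\|_\infty\le Cm^{-1}\max_iv_{ii}g_i$.
\item[(d)] For $\mathbf w\in\R^n$,
\[
GT(w^2)\le2G\big(w_i(V\mathbf w)_i\big)_{i\le n}+\frac3n\sum_iw_i^2\,\one.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $F=\{r+1,\ldots,n\}$, and let $M_F^{-1}$ be the inverse of the corresponding block of $M$, padded with zeros. Comparing Neumann series gives $|M_F^{-1}|\le G$ and $|M^{-1}|\le G$.

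(a) We have $V\preceq W$, $M\preceq W$ and $R^0WR^0=R^0$. Also $\mathbf x^\top R^0\mathbf x=\max_{\mathbf w\in\N}(2\mathbf x^\top\mathbf w-\mathbf w^\top W\mathbf w)$. Hence $R^0VR^0\preceq R^0\preceq R\preceq M^{-1}$. Since $\omega_{ij}\le C$,
\[
R_{ii}\le G_{ii}=\Delta_i^{-1}\Big(1+\sum_j\omega_{ij}G_{ji}\Big)\le\Delta_i^{-1}(1+C/m).
\]

(b) In case (S), including $r=0$, the Sherman--Morrison formula gives
\[
R^0=M_F^{-1}-\frac{M_F^{-1}\one\one^\top M_F^{-1}}{b_n+\one^\top M_F^{-1}\one}.
\]
The entries of the last term are at most $1/(b_nm^2)$ in absolute value. Hence $|R^0|\le\{I+\one\one^\top/(n-2)\}G$. Case (H) follows from $R^0=JR$.

In case (B), $R=G$. Let $\bs\varphi=\one-mM_F^{-1}\one$. Then $0\le\bs\varphi\le\one$, $\varphi_i=1$ for $i\le r$, and $\bs\pi=M\bs\varphi$ vanishes on $F$. For $i\le r$, we have $\pi_i=m+\sum_j\omega_{ij}(1-\varphi_j)>0$. The space $\N$ is the $M$-orthogonal sum of $\R^F$ and the span of $\bs\varphi$. Therefore
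\[
0\le R^0=M_F^{-1}+\frac{\bs\varphi\bs\varphi^\top}{\bs\varphi^\top M\bs\varphi}\le\Big(I+\frac{\bs\varphi\bs\pi^\top}{\one^\top\bs\pi}\Big)G.
\]

(c) and (d). Put $(L\mathbf g)_i=\sum_{j\ne i}v_{ij}(g_j-g_i)$ and $\bar g=n^{-1}\sum_ig_i$. Then
\[
L\mathbf g=-G^{-1}\mathbf g+(m-n/b_n)\mathbf g+(n/b_n)\bar g\one.
\]
Since $m\le n/b_n\le3m$, it follows that $GL\mathbf g\le3\bar g\one$ for every $\mathbf g\ge0$. Part (c) now follows from $(Tf)_i\le2v_{ii}g_i+(L\mathbf g)_i$. Part (d) follows from the identity
\[
\sum_{j\ne i}v_{ij}(w_i+sw_j)^2=2w_i(V\mathbf w)_i+\sum_{j\ne i}v_{ij}(w_j^2-w_i^2).\qedhere
\]
\end{proof}

By \eqref{kernel} and Lemma \ref{lem:green}(a),
\begin{equation}\label{traces}
\sum_ev_eP_{ee}^2\le CS,\qquad \sum_ev_eQ_{ee}P_{ee}\le C\varepsilon.
\end{equation}

\subsection{The restricted MLE}

Define
\[
\mathbf z=R^0X^\top\bar a,\qquad \mathbf z^*=RX^\top\bar a,\qquad z=X\mathbf z=P^0\xi,\qquad q=Q\xi.
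\]
We use Bernstein's inequality \cite{BLM} in the following form. If $U=\sum_ec_e\bar a_e$ satisfies $\Var\,U\le\varsigma^2$ and $\max_e|c_e|\le C\varsigma m^{-1/2}$, then
\[
\P(|U|>t\varsigma)\le2\exp\{-t^2/(2+Ctm^{-1/2})\}.
\]
By \eqref{kernel} and Lemma \ref{lem:green}(a), this applies to $(A\xi)_e$ with $\varsigma^2=A_{ee}$. It also applies to $z_i$ and $z_i^*$ with $\varsigma^2=C/v_{ii}$, because the coefficient of $\bar a_e$ in either is at most $(R_{ii}P_{ee})^{1/2}$ in absolute value. Thus, for $\alpha\ge1$,
\begin{equation}\label{mom}
\{\E|(A\xi)_e|^\alpha\}^{1/\alpha}\le C_\alpha A_{ee}^{1/2},\qquad A\in\{P,P^0,Q\}.
\end{equation}
If $m\ge\log n$, then for a suitable constant $C_1$ the event
\[
E_n=\Big\{\max_iv_{ii}\big(z_i^2+z_i^{*2}\big)\le C_1\log n\Big\}
\]
has probability $1-O(n^{-1})$. We write $[U]_\alpha=\{\E(|U|^\alpha1_{E_n})\}^{1/\alpha}$.

For an edge function $u$, let
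\[
h_e(u)=\{\mu(\beta_e+u_e)-p_e\}/v_e-u_e.
\]
We have $\mu''(\beta_e)=\kappa_ev_e$. For bounded $t$, we also have $\mu'(\beta_e+t)\asymp v_e$ and $|\mu''(\beta_e+t)|+|\mu'''(\beta_e+t)|\le Cv_e$. Hence $h_e(u)=\kappa_eu_e^2/2+O(|u_e|^3)$ for bounded $u_e$. When the restricted MLE exists, set $u=X(\widehat{\bs\beta}^0-\bs\beta)=z+y$ and $h=h(u)$. We split
\[
h=\gamma+\widetilde h+\rho,\qquad \gamma_e=\tfrac12\kappa_eP^0_{ee},\qquad \widetilde h_e=\tfrac12\kappa_e(z_e^2-P^0_{ee}).
\]
Here $\gamma$ is nonrandom. For bounded $z$ and $y$, the remainder satisfies
\begin{equation}\label{rho}
|\rho|\le C(|z|^3+|zy|+y^2).
\end{equation}

\begin{lemma}\label{lem:mle}
There is a constant $C_0$ such that, if $m\ge C_0\log n$, then both MLEs exist on $E_n$. Moreover:
\begin{itemize}
\item[(a)] on $E_n$, $\|y\|_\infty+\|Qh\|_\infty\le C\log n/m$ and $\|y\|\le C\|z^2\|$;
\item[(b)] $[y_e]_\alpha+[(Qh)_e]_\alpha\le C_\alpha/m$ for all $e$ and all $\alpha\ge1$;
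\item[(c)] $[(GT\rho)_i]_2\le Cm^{-3/2}$ for all $i$.
\end{itemize}
\end{lemma}

\begin{proof}
We work on $E_n$. For $t\in[0,1]$, consider the equation
\begin{equation}\label{path}
y=-P^0h(tz+y),\qquad y=X\mathbf y,\quad \mathbf y\in\N.
\end{equation}
In case (B), we normalize $\mathbf y$ by $y_1=0$. At $t=1$, \eqref{path} is the restricted likelihood equation.

\emph{Step 1: an a priori bound.} Suppose that $\mathbf y$ solves \eqref{path} and $\|\mathbf y\|_\infty\le\delta$, where $\delta\le1$ is a small constant chosen below. Write $h=h(tz+y)$, so that $|h|\le C(z^2+y^2)$. Put $\bs\zeta=GT(y^2)$. By Lemma \ref{lem:green}(b),
\begin{equation}\label{ybound}
|\mathbf y|\le\Omega\,GTh\le C\Omega\{GT(z^2)+\bs\zeta\}.
\end{equation}
In case (B), the normalization is handled by adding the first row of $\Omega$ to every row.

The vector $V\mathbf y+X^\top(vh)$ is orthogonal to $\N$, so its coordinates $i>r$ vanish. In cases (S) and (B), $y_i=0$ for $i\le r$. In case (H), the vector also belongs to $\N$ by symmetry, so it is zero. In all cases, therefore, $|y_i(V\mathbf y)_i|\le|y_i|(Th)_i$ for every $i$. Lemma \ref{lem:green}(d) gives
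\[
\bs\zeta\le CG\big(|y_i|(Tz^2)_i\big)_{i\le n}+C\delta\bs\zeta+\frac3n\sum_iy_i^2\,\one.
\]
For small $\delta$, the middle term can be absorbed, and we obtain
\begin{equation}\label{zeta}
\bs\zeta\le CG\big(|y_i|(Tz^2)_i\big)_{i\le n}+\frac Cn\sum_iy_i^2\,\one
\le C\delta\Big\{GT(z^2)+\frac1n\sum_i|y_i|\,\one\Big\}.
\end{equation}
Let $\|\mathbf w\|_*$ denote either $\max_i|w_i|$ or $\max_i[w_i]_\alpha$. Inserting \eqref{zeta} into \eqref{ybound} gives $\|\mathbf y\|_*\le C\|GT(z^2)\|_*+C\delta\|\mathbf y\|_*$, with $C$ independent of $\alpha$. After decreasing $\delta$, we conclude that
\begin{equation}\label{apriori}
\|\mathbf y\|_*+\|GTh\|_*\le C\|GT(z^2)\|_*.
\end{equation}

\emph{Step 2: existence.} Apply Lemma \ref{lem:green}(c) with $g_i=2z_i^2$. It gives $\|GT(z^2)\|_\infty\le C\log n/m$. If $C_0$ is large, \eqref{apriori} therefore improves $\|\mathbf y\|_\infty\le\delta$ to $\|\mathbf y\|_\infty\le\delta/2$.

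At $t=0$, the vector $\mathbf y=0$ solves \eqref{path}. Since $\mu'>0$, the derivative of $y+P^0h(tz+y)$ with respect to $y\in X\N$ is nonsingular. By the implicit function theorem and compactness, the solution continues to $t=1$ without leaving $\|\mathbf y\|_\infty\le\delta/2$. By concavity, it gives the restricted MLE. The same argument for the full space gives the MLE.

\emph{Step 3: the estimates.} Take $t=1$. By Minkowski's inequality, \eqref{mom} and Lemma \ref{lem:green}(c) with $g_i=C_\alpha/v_{ii}$,
\[
[(GTz^2)_i]_\alpha\le(GTf)_i\le C_\alpha/m,\qquad\text{where } f_e=[z_e^2]_\alpha.
\]
Also $Qh=X(R-R^0)X^\top(vh)$, and $|(R-R^0)X^\top(vh)|\le\Omega GTh$. Thus \eqref{apriori} proves (b) and the first part of (a). The second part of (a) follows from $\|y\|\le\|h\|\le C\|z^2\|+C\delta\|y\|$, provided that $\delta$ was chosen small enough.

H\"older's and Minkowski's inequalities in the first bound of \eqref{zeta} give
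\[
[\zeta_i]_2\le Cm^{-1}\max_j[y_j]_4+C\max_j[y_j]_4^2\le Cm^{-2}.
\]
By \eqref{rho}, $|\rho|\le C(|z|^3+m^{-1/2}z^2+m^{1/2}y^2)$. For an edge with ends $i,j$, the first two terms have $[\cdot]_2$-norm at most $Cm^{-1/2}(v_{ii}^{-1}+v_{jj}^{-1})$. Part (c) follows from Lemma \ref{lem:green}(c) and the bound on $\bs\zeta$.
\end{proof}

\subsection{The expansion of the likelihood ratio}

Put $\lambda=\|Q\gamma\|^2$. In case (S), this is the number $\lambda_n$ in \eqref{lambda}, since $R^0=\Sigma$ and $X^\top(v\gamma)=\mathbf x$. By \eqref{mom} and \eqref{traces},
\begin{equation}\label{basic}
\lambda+\E\|z^2\|^2\le CS,\qquad \E\|q^2\|^2+\E\|qz\|^2\le C\varepsilon.
\end{equation}

\begin{lemma}\label{lem:cubic}
We have $\E\|Q\widetilde h\|^2\le C\varepsilon$. Each of the variables $\la\kappa,q^3\ra$, $\la\kappa,q^2z\ra$ and $2\la q,\widetilde h\ra$ has mean $O(\varepsilon)$ and variance $O(k/m)$.
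\end{lemma}

\begin{proof}
The Efron--Stein inequality \cite{BLM} states that $\Var\,F\le\sum_ev_e\E(F|_{a_e=1}-F|_{a_e=0})^2$. If $F$ is a polynomial of degree at most three in the $a_e$, Taylor's formula therefore gives
\begin{equation}\label{ES}
\Var\,F\le3\sum_{j=1}^3\sum_{e'}v_{e'}\E(\partial_{e'}^jF)^2.
\end{equation}

First take $F=\la f,\widetilde h\ra$ with $f$ nonrandom and $\|f\|=1$. Its gradient is $P^0(\kappa fz)$, and $\E\|fz\|^2\le C/m$. By the Cauchy--Schwarz inequality and \eqref{kernel},
\[
\sum_{e'}v_{e'}(\partial_{e'}^2F)^2\le\sum_{e'}v_{e'}P^0_{e'e'}\sum_ev_ef_e^2(P^0_{ee'})^2\le C/m^2.
\]
Since $\E F=0$, summing over an orthonormal basis of the range of $Q$ gives $\E\|Q\widetilde h\|^2\le Ck/m$. Also $\E\|\widetilde h\|^2\le CS$ by \eqref{basic}. This proves the first claim.

Now let $F$ be one of the three cubic polynomials. Since $\E\bar a_e^3=\kappa_ev_e$ and $\E q=0$,
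\[
\E F=\sum_{e,e'}v_ev_{e'}\kappa_e\kappa_{e'}Q_{ee'}A_{ee'}A'_{ee'}\qquad\text{for some }A,A'\in\{Q,P^0\}.
\]
Using $|Q_{ee'}|\le(Q_{ee}+Q_{e'e'})/2$, \eqref{kernel} and \eqref{traces}, we obtain $|\E F|\le\sum_ev_eQ_{ee}P_{ee}\le C\varepsilon$.

The three gradients are
\[
3Q(\kappa q^2),\qquad 2Q(\kappa qz)+P^0(\kappa q^2),\qquad 2Q\widetilde h+2P^0(\kappa qz).
\]
Their expected squared norms are $O(\varepsilon)$. The second derivative $\partial^2_{e'}F$ is a sum of boundedly many terms $\sum_ev_e\kappa_eA_{ee'}A'_{ee'}(A''\xi)_e$, in which $A'$ or $A''$ equals $Q$. The square of such a term is at most $A_{e'e'}\sum_ev_e(A'_{ee'})^2(A''\xi)_e^2$. Its contribution to \eqref{ES} is therefore at most
\[
Cm^{-1}\sum_ev_eA'_{ee}A''_{ee}\le Ck/m^2.
\]
Finally, $\partial_{e'}^3F=6\sum_ev_e\kappa_eQ_{ee'}A_{ee'}A'_{ee'}$ has square at most $Cm^{-3}Q_{e'e'}$, and it contributes at most $Ck/m^3$.
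\end{proof}

The next lemma uses Lindeberg's replacement method, as in \cite{Rotar}.

\begin{lemma}\label{lem:clt}
Suppose that $m\to\infty$. If $Z=\|q-Q\gamma\|^2+o_p\{(k+\lambda)^{1/2}\}$, then
\[
\sup_x\big|\P(Z\le x)-\P\{\chi^2_k(\lambda)\le x\}\big|\to0.
\]
\end{lemma}

\begin{proof}
Write $f=Q\gamma$. Then
\[
\|q-f\|^2=\sum_eQ_{ee}\bar a_e^2+\Big\{\sum_{e\ne e'}Q_{ee'}\bar a_e\bar a_{e'}-2\sum_ef_e\bar a_e\Big\}+\lambda.
\]
If the $\bar a_e$ are replaced by independent $N(0,v_e)$ variables, this has exactly the law $\chi^2_k(\lambda)$. In both versions, the first sum has mean $k$ and variance $O(k/m)$.

In the braces, replace the variables one at a time. Let $2U_e$ be the coefficient of $\bar a_e$ at the time it is replaced. It is independent of $\bar a_e$. A fourth moment calculation using \eqref{kernel}, together with $f_e^2\le Q_{ee}\lambda$, gives
\[
\E|U_e|^3\le C(Q_{ee}+f_e^2)^{3/2}\le C(Q_{ee}+f_e^2)\{(1+\lambda)/m\}^{1/2}.
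\]
Both $\bar a_e$ and its replacement have third absolute moment at most $Cv_e$, and their first two moments agree. Apply a test function with bounded third derivative to the braces divided by $(k+\lambda)^{1/2}$. By Taylor's formula, the total change in its expectation is of order at most
\[
(k+\lambda)^{-3/2}\sum_ev_e\E|U_e|^3\le Cm^{-1/2}.
\]
Every subsequence has a further subsequence along which $\{\chi^2_k(\lambda)-k-\lambda\}/(k+\lambda)^{1/2}$ converges to a continuous law. The variable $Z$, normalized in the same way, then has the same limit. P\'olya's theorem completes the proof.
\end{proof}

\begin{proposition}\label{prop}
Suppose that $m\ge C_0\log n$, with $C_0$ a sufficiently large constant, and that
\[
\varepsilon=o(k^{1/2}),\qquad \lambda=o(m),\qquad \|Q\rho\|=o_p(1).
\]
Then $\sup_x|\P(\Lambda\le x)-\P\{\chi^2_k(\lambda)\le x\}|\to0$.
\end{proposition}

\begin{proof}
We work on $E_n$. Put $\eta=Qh$, $\sigma=q-\eta$ and $\theta=|z|+|q|+|y|+|\eta|$. By Lemma \ref{lem:mle}, $\|\theta\|_\infty\le CC_0^{-1/2}$ and $[\theta_e]_1\le Cm^{-1/2}$.

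\emph{Step 1: a two-sided bound.} Let $\widehat p_e=\mu(\beta_e+u_e)$. The edge function $(a-\widehat p)/v=\xi-u-h$ is annihilated by $P^0$. Its image under $P$ is therefore $\sigma$. Hence, for every $\mathbf w\in\R^n$,
\[
\ell(\widehat{\bs\beta}^0+\mathbf w)-\ell(\widehat{\bs\beta}^0)=\sum_e\psi_e(w_e),\qquad
\psi_e(t)=v_e\sigma_et+\widehat p_et-\log(1-\widehat p_e+\widehat p_ee^t).
\]
Since $\sigma\in X\R^n$, we obtain
\[
\sum_e\psi_e(\sigma_e)\le\Lambda/2\le\sum_e\sup_t\psi_e(t).
\]
The function $\psi_e$ is concave, with $\psi_e''(t)\le-cv_e$ for $|t-\sigma_e|\le1$. Moreover,
\[
|\psi_e'(\sigma_e)|=|v_e\sigma_e-\mu(\beta_e+u_e+\sigma_e)+\widehat p_e|\le Cv_e|\sigma_e|(|u_e|+|\sigma_e|).
\]
For large $C_0$, the maximizer thus lies within distance one of $\sigma_e$, and
\[
\sup_t\psi_e(t)-\psi_e(\sigma_e)\le Cv_e\sigma_e^2(u_e^2+\sigma_e^2).
\]
A Taylor expansion of $\psi_e(\sigma_e)$ now gives
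\[
\Lambda=\|\sigma\|^2-\la\kappa,u\sigma^2+\sigma^3/3\ra+O\big(\la1,\sigma^2(u^2+\sigma^2)\ra\big).
\]
Substituting $u=z+y$ and $\sigma=q-\eta$, we find
\begin{equation}\label{expansion}
\Lambda=\|\sigma\|^2-\la\kappa,q^2z+q^3/3\ra
+O\big(\la1,\ q^2(z^2+q^2+|y|)+(|z|+|q|)|q\eta|+\theta\eta^2\ra\big).
\end{equation}

\emph{Step 2: the remainders.} Call a term negligible if it is $o_p\{(k+\lambda)^{1/2}\}$. By assumption, $\varepsilon$ is negligible. So are $(k/m)^{1/2}$, $\lambda m^{-1/2}$ and $(\varepsilon\lambda)^{1/2}\le(k\lambda/m)^{1/2}$. Write $\eta=Q\gamma+\eta'$. By Lemma \ref{lem:cubic},
\[
\|\eta'\|\le\|Q\widetilde h\|+\|Q\rho\|=O_p(\varepsilon^{1/2})+o_p(1).
\]

The cubic term in \eqref{expansion} is negligible by Lemma \ref{lem:cubic}. By \eqref{basic}, $\la1,q^2(z^2+q^2)\ra=O_p(\varepsilon)$. The term $\la1,q^2|y|\ra$ is $O_p(k/m)$ by \eqref{mom} and Lemma \ref{lem:mle}(b). It is also at most $\|q^2\|\,\|y\|=O_p(S)$, and so it is $O_p(\varepsilon)$. Next,
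\begin{align*}
\la1,(|z|+|q|)|q\eta|\ra&\le(\|qz\|+\|q^2\|)\|\eta\|=O_p(\varepsilon^{1/2})(\lambda^{1/2}+\|\eta'\|),\\
\la\theta,\eta^2\ra&\le2\la\theta,(Q\gamma)^2\ra+C\|\eta'\|^2=O_p(\lambda m^{-1/2})+C\|\eta'\|^2.
\end{align*}
Both are negligible. Finally,
\[
\|\sigma\|^2-\|q-Q\gamma\|^2=-2\la q,\widetilde h\ra+2\la Q\gamma,Q\widetilde h\ra-2\la q-Q\gamma,Q\rho\ra+\|\eta'\|^2.
\]
The first term on the right is negligible by Lemma \ref{lem:cubic}. The second is $O_p\{(\varepsilon\lambda)^{1/2}\}$. The third is negligible because $\E\|q-Q\gamma\|^2=k+\lambda$ and $\|Q\rho\|=o_p(1)$. The result follows from Lemma \ref{lem:clt}.
\end{proof}

We shall also use the elementary fact that
\begin{equation}\label{central}
\sup_x\big|\P\{\chi_k^2(\lambda)\le x\}-\P(\chi^2_k\le x)\big|\to0\quad\Longleftrightarrow\quad\lambda=o(k^{1/2}).
\end{equation}
To check it, consider fixed $k$ and $k\to\infty$ separately.

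\subsection{Proofs of Theorems \ref{thm:suff} and \ref{thm:noncentral}}

Choose $\delta_0$ so that \eqref{exist} implies $m\ge C_0\log n$. The existence of the MLEs then follows from Lemma \ref{lem:mle}. Note that $m\asymp n/b_n$.

\begin{proof}[Proof of Theorem \ref{thm:noncentral}]
Since $b_n\ge c_n$ and $r\le n$, we have
\begin{equation}\label{lstar}
rb_n/n\le\lambda_n^*.
\end{equation}
Hence $r=o(m^2)$ and $\varepsilon\le r/m=o(r^{1/2})$.

For an edge function $f$, write $Qf=X\mathbf w$, where $\mathbf w=(R-R^0)X^\top(vf)$. Then $|\mathbf w|\le\Omega GTf$, and $V\mathbf w$ is supported on $\{1,\ldots,r\}$. Therefore
\[
\|Qf\|^2=\sum_{i\le r}w_i(V\mathbf w)_i\le\sum_{i\le r}\sum_{j\ne i}v_{ij}|w_i|(|w_i|+|w_j|).
\]
Now use $\sum_{i\le r}v_{ii}\le rn/c_n$. Apply Lemma \ref{lem:green}(c) for $f=\gamma$, and Lemma \ref{lem:mle}(c) for $f=\rho$. This gives
\begin{equation}\label{local}
\lambda\le\frac{Crn}{c_nm^2},\qquad \E(\|Q\rho\|^21_{E_n})\le\frac{Crn}{c_nm^3}.
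\end{equation}
Also $\lambda\le CS\le Cb_n$. Thus $\lambda\le C\lambda_n^*=o(m)$.

It remains to show that $\|Q\rho\|=o_p(1)$. Along a subsequence, either $rb_n^2/(nc_n)=o(m)$ or $b_n=o(m)$. In the first case, \eqref{local} suffices. In the second case, $n=o(m^2)$. Then \eqref{rho}, \eqref{mom}, Lemma \ref{lem:mle} and $\sum_ev_eP_{ee}=n$ give
\[
\|\rho\|^2\le C\la1,z^6+z^2y^2\ra+C\|y\|_\infty^2\|y\|^2=O_p\Big(\frac n{m^2}+\frac{n(\log n)^2}{m^3}\Big)=o_p(1).
\]
The theorem follows from Proposition \ref{prop} and \eqref{central}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:suff}]
(a) By \eqref{lstar}, the assumption $\lambda_n^*=o(r^{1/2})$ implies $r^{1/2}=o(n/b_n)$. Hence Theorem \ref{thm:noncentral} applies, and it gives $\lambda_n=o(r^{1/2})$.

(b) The functions $\gamma$ and $\rho$ are invariant under permutations of $1,\ldots,r$. By \eqref{sym}, $\lambda=0$ and $Q\rho=0$. Since $\varepsilon\le k/m=o(k^{1/2})$, Proposition \ref{prop} applies.
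\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

We need two examples. The first produces a Bartlett term.

\begin{lemma}\label{lem:er}
Let all $p_{ij}$ equal $p$, and let $\nu=(n-1)p$. If $\nu\to\infty$ and $\nu=O(r^{1/2})$, then $D_n(\bs\beta)\not\to0$ under either null.
\end{lemma}

\begin{proof}
Here $r\to\infty$ and $p\to0$. The statistic for the specified null is at least the statistic for the homogeneous null. It therefore suffices to prove, in case (H), that
\begin{equation}\label{bartlett}
\Lambda\ge\|q\|^2+\{1+o_p(1)\}\frac r{6\nu}+o_p(r^{1/2}).
\end{equation}
Indeed, $(\|q\|^2-r)/(2r)^{1/2}\stackrel{L}{\to}N(0,1)$ by Lemma \ref{lem:clt}, and $r/\nu$ is at least of order $r^{1/2}$.

Let $d_*$ be the average of $d_1,\ldots,d_r$, which is positive with probability tending to one. Since $R-R^0=R(I-J)$,
\begin{equation}\label{qer}
\|q\|^2=\frac{\sum_{i\le r}(d_i-d_*)^2}{(n-2)p(1-p)}.
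\end{equation}
Put $t_i=\log(d_i/d_*)$ for $i\le r$, and $t_i=0$ for $i>r$. If $d_i=0$, the formulas below are read as limits. For any $\bs\beta'\in\Theta_0$, with edge probabilities $p'_e$,
\[
\ell(\bs\beta'+\mathbf t)-\ell(\bs\beta')=\sum_{i\le r}d_it_i-\sum_e\log\{1+p_e'(e^{t_e}-1)\}.
\]
By symmetry and $\sum_{i\le r}(e^{t_i}-1)=0$,
\[
\sum_ep_e'(e^{t_e}-1)=-\frac{p'_{12}}2\sum_{i\le r}(e^{t_i}-1)^2\le0.
\]
Hence $\Lambda\ge2\sum_{i\le r}d_it_i$. We claim that, more precisely,
\begin{equation}\label{gain}
\Lambda\ge2\sum_{i\le r}d_it_i+rp+o_p(r^{1/2}).
\end{equation}
This is immediate if $rp=o(r^{1/2})$. Otherwise, $\nu\asymp n^{1/2}$ along a subsequence. Take $\bs\beta'=\widehat{\bs\beta}^0$. By Lemma \ref{lem:mle}, $p_e'=p\{1+o_p(1)\}$ uniformly in $e$. By Bernstein's inequality, $\max_i|d_i/\nu-1|=o_p(1)$. Keeping the quadratic term of the logarithm then adds to the lower bound the amount
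\[
\{1+o_p(1)\}p^2\sum_et_e^2\ge\{1+o_p(1)\}p^2(n-2)\sum_{i\le r}t_i^2=\{1+o_p(1)\}rp,
\]
where the last step uses \eqref{qer}. Since $rp=O(r^{1/2})$, this proves \eqref{gain}.

Let $g(x)=2\{(1+x)\log(1+x)-x\}$ for $x\ge-1$. Its sixth derivative is positive, and
\[
x^2-\frac{x^3}3+\frac{x^4}6-\frac{x^5}{10}\le g(x)\le2x^2.
\]
With $\bar d_i=d_i-\nu$, we have
\[
2\sum_{i\le r}d_it_i=\nu\sum_{i\le r}g(\bar d_i/\nu)-r\nu g(d_*/\nu-1).
\]
The last term is $O_p(1)$, since $\Var\,d_*\le2\nu/r$. We examine the four powers in the lower bound for $g$.

By \eqref{qer}, the quadratic terms contribute at least $\|q\|^2-rp+o_p(r^{1/2})$. The fifth order terms contribute $O_p(r\nu^{-3/2})$. Since $\E\bar d_i^{\,3}\sim\nu$ and $\E\bar d_i^{\,4}\sim3\nu^2$, the cubic and quartic terms together have mean
\[
\Big\{-\frac13+\frac12+o(1)\Big\}\frac r\nu.
\]
A nonempty set of edges is contained in the stars of at most two nodes. The Hoeffding decomposition therefore gives $\Var\sum_iF_i(d_i)\le2\sum_i\Var\,F_i(d_i)$ for any functions $F_i$. So the cubic and quartic terms have variance $O(r/\nu)=o(r)$. Combining these estimates with \eqref{gain} proves \eqref{bartlett}.
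\end{proof}

The second example shows that the bound $\lambda_n=O(\lambda_n^*)$ is attained.

\begin{lemma}\label{lem:hub}
Let $r=o(n)$, $b\to\infty$ and $b=o(n)$. There is a parameter $\bs\beta$ with $b_n=b$ and $c_n=4$ for which $\lambda_n\ge c\min\{b,rb^2/n\}$ for all large $n$.
\end{lemma}

\begin{proof}
Choose $\vartheta>0$ with $\mu'(\vartheta)=1/b$, and put $H=\min\{r,\lfloor n/b\rfloor\}$. Let $\beta_i=\vartheta/2$ for $i\le H$, and call these nodes hubs. Let $\beta_i=-\vartheta/2$ for $i>H$. An edge joining a hub to a non-hub has $v_e=1/4$ and $\kappa_e=0$. Every other edge has $v_e=1/b$. For $j>r$, we have $v_{jj}=H/4+(n-H-1)/b\asymp m$.

Let $w_i=1$ for $i\le H$, $w_i=0$ for $H<i\le r$, and $w_i=-\chi$ for $i>r$, where
\[
\chi=\frac{H/4}{v_{nn}+(n-r-1)/b}\asymp\frac Hm.
\]
Then $(V\mathbf w)_j=0$ for $j>r$, so $w$ lies in the range of $Q$. Also
\[
\|w\|^2\le C(Hn+H^2/b+\chi^2n^2/b)\le CHn.
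\]

The function $\gamma$ vanishes except on edges between two non-hubs with at least one end $j>r$. On such an edge, $w_e\le-\chi$ and $\kappa_e=1-o(1)$. Moreover,
\[
P^0_{ee}=\max_{0\ne f\in X\N}\frac{f_e^2}{\|f\|^2}\ge\frac1{v_{jj}}.
\]
There are of order $n^2$ such edges, so $|\la w,\gamma\ra|\ge c\chi n^2/(bm)\ge c\chi n$. Hence
\[
\lambda_n\ge\frac{\la w,\gamma\ra^2}{\|w\|^2}\ge\frac{cHn}{m^2}\ge c\min\{b,rb^2/n\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The condition in (a) is equivalent to $\min\{B_n,rB_n^2/n\}=o(r^{1/2})$, and it implies $B_n=o(n^{1/2})$. The condition in (b) implies $B_n=o(n/\log n)$ when $r\ge(\log n)^2$. All the sufficiency statements therefore follow from Theorem \ref{thm:suff}, applied to a nearly worst sequence of parameters. Necessity in (c) is Lemma \ref{lem:er}.

Suppose that the condition in (a) fails. Along a subsequence, for some $\tau>0$,
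\[
B_n\ge b:=\tau\max\{r^{1/2},n^{1/2}r^{-1/4}\},
\]
and either $r=o(n)$ or $r\asymp n$. Note that $b\to\infty$ and $b=O(n^{1/2})$. If $r=o(n)$, take the parameter of Lemma \ref{lem:hub}. It has $\lambda_n^*\asymp r^{1/2}=o(n/b)$ and $\lambda_n\asymp r^{1/2}$. By Theorem \ref{thm:noncentral}, $D_n\not\to0$. If $r\asymp n$, take all $p_{ij}$ equal to $p<1/2$, with $p(1-p)=1/b$. Then $\nu\asymp r^{1/2}$, and Lemma \ref{lem:er} applies.

Suppose that the condition in (b) fails. Along a subsequence, $B_n\ge b:=\tau n/r^{1/2}$. Take again $p<1/2$ with $p(1-p)=1/b$, so that $\nu\asymp r^{1/2}$. If $r\to\infty$, apply Lemma \ref{lem:er}. If $r$ is bounded, the event $d_1=\cdots=d_r=0$ has probability bounded away from zero. On this event, letting $\beta_1=\cdots=\beta_r\to-\infty$ shows that $\Lambda=0$. Hence $D_n\not\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bt}}

\begin{proof}
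We are in case (B), with $k=r-1\ge1$ and $m/(\log n)^2\to\infty$. The MLEs exist by Lemma \ref{lem:mle}.

The merits lie in an interval of length at most $\log b_n\le\log n$. Divide it into unit intervals. If a unit interval contains $N$ subjects, then each of them has $v_{ii}\ge cN$. So $\sum1/v_{ii}\le C$ over the subjects of any one interval. Since $v_{ij}\le Ke^{-|\beta_i-\beta_j|}$, it follows that
\begin{equation}\label{btS}
S\le C\log n,\qquad \max_i\sum_{j\ne i}\frac{v_{ij}}{v_{jj}}\le C.
\end{equation}
Consequently, $\varepsilon\le(kS/m)^{1/2}=o(k^{1/2})$ and $\lambda\le CS=o(m)$. By \eqref{rho}, \eqref{basic} and Lemma \ref{lem:mle}(a),
\[
\|\rho\|^2\le C(\|z\|_\infty+\|y\|_\infty)^2(\|z^2\|+\|y\|)^2=O_p(S\log n/m)=o_p(1).
\]
Thus Proposition \ref{prop} applies. By \eqref{central}, it remains to prove that $\lambda=o(k^{1/2})$.

Put $\mathbf x=X^\top(v\gamma)$ and $\bs\pi=M(R-R^0)\mathbf x$. Then $\bs\pi\perp\N$. So $\bs\pi$ is supported on $\{1,\ldots,r\}$ and has sum zero. Also $Q\gamma=XG\bs\pi$. Therefore
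\[
\lambda=\sum_{i\le r}\pi_i(G\mathbf x)_i,\qquad \lambda=\bs\pi^\top G\bs\pi\ge\frac12\sum_{i\le r}\frac{\pi_i^2}{\Delta_i}.
\]
By the Cauchy--Schwarz inequality, $\lambda\le2\sum_{i\le r}\Delta_i(G\mathbf x)_i^2$.

Now $\Delta_i(G\mathbf x)_i=x_i+(\omega G\mathbf x)_i$. By Lemma \ref{lem:green}(a) and \eqref{btS}, $|x_i|\le C$. Since $G\preceq I/m$ and $\mathbf x^\top G\mathbf x=\|P\gamma\|^2\le CS$,
\[
(\omega G\mathbf x)_i^2\le\Big(\sum_j\omega_{ij}^2\Big)\mathbf x^\top G^2\mathbf x\le C\Delta_iS/m.
\]
Hence $\lambda\le Cr(1+S)/m\le Ck\log n/m$. Taking the geometric mean of this bound and $\lambda\le C\log n$ gives
\[
\lambda\le C(k/m)^{1/2}\log n=o(k^{1/2}).\qedhere
\]
\end{proof}

\end{document}
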